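\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\rd}{{\mathbb R^d}}

\begin{document}

\title[Brownian time in polar coordinates]{Brownian time and fractional Cauchy problems in polar coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Markov process run on the clock given by the modulus of an independent
Brownian motion has two governing equations. One is of first order in time
and contains the square of the generator. The other contains the generator
itself and a time derivative of order $1/2$. Baeumer, Meerschaert and Nane
proved that the two equations have the same solution. We give a short proof
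by calculus. The proposed solution is differentiated once. Integration by
parts in the resulting formula gives the first equation, and a change from
polar to Cartesian coordinates gives the second. The proof needs no integral
transform and no subordination theorem, and it applies to every strongly
continuous semigroup on a Banach space.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of a theorem of Baeumer, Meerschaert and
Nane \cite{BMN} that links two models of subdiffusion. Both models start from
a Markov process and replace its time parameter by an independent random
clock. In the first, the clock is a reflected Brownian motion. Processes of
this kind were studied by Burdzy \cite{Burdzy} and by Allouba and Zheng
\cite{AZ}, and they describe diffusion in a crack \cite{BK}. Their governing
equation involves the square of the Markov generator. In the second model,
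the clock is the inverse of a stable subordinator. This clock arises from
random walks with heavy tailed waiting times \cite{MS}, and it leads to an
equation with a fractional derivative in time. The main result of
\cite{BMN} says that, for the derivative of order $1/2$, one Gaussian average
of the Markov semigroup solves both equations.

The proof in \cite{BMN} quotes a solution theorem for each equation and
compares the two formulas. Here both equations are derived from a single
formula for the time derivative of the Gaussian average. Differentiation
turns the weight $e^{-y^2}\,dy$ into $y\,e^{-y^2}\,dy$, the radial part of a
planar Gaussian measure. The kernel of the half derivative supplies the
angular part. The fractional equation then follows from the same change of
variables that evaluates the Gaussian integral. Section 2 states the two
problems and reviews the earlier proofs. Section 3 proves the theorem, and
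then treats the companion results of \cite{BMN} on L\'evy processes and on
other fractional orders.

\section{Background}

Let $T(s)$, $s\ge0$, be a strongly continuous semigroup on a Banach space
$\BB$, with generator $L$. The setting of \cite{BMN} is the special case of a
Markov semigroup $T(s)f(x)=\EE_x[f(X_s)]$ on $\BB=L^1(\rd)$. We use only the
first facts of semigroup theory \cite[Chapter 1]{Pazy}: there is a bound
$\|T(s)\|\le Ce^{\omega s}$, the operator $L$ is closed and densely defined,
and
\[
\frac{d}{ds}T(s)g=LT(s)g=T(s)Lg\qquad\text{for } g\in D(L).
\]
Integrals are Bochner integrals. Since $L$ is closed, it passes through the
integral of a $D(L)$-valued function $h$ whenever $h$ and $Lh$ are both
integrable \cite[Section 1.1]{ABHN}.

The first problem is
\begin{equation}\label{higher}
u'(t)=\frac{Lf}{\sqrt{\pi t}}+L^2u(t);\qquad u(0)=f .
\end{equation}
A solution is a continuous function $u:[0,\infty)\to\BB$ with $u(0)=f$ that,
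for $t>0$, is differentiable, lies in $D(L^2)$, and satisfies the equation.
Allouba and Zheng \cite{AZ} obtained \eqref{higher} for Brownian time
processes; see also DeBlassie \cite{DeB}. Their argument uses the heat
equation for the density of the clock and integrates by parts twice. It ends
by exchanging $L^2$ with an integral, a step that requires justification
\cite{Allouba}, \cite[Remark 3.5]{BMN}.

For the second problem, write $(v*w)(t)=\int_0^t v(t-r)w(r)\,dr$ and
$k_a(t)=t^{a-1}/\Gamma(a)$ for $a>0$. Then $k_1=1$, and
$k_a*k_b=k_{a+b}$ by the beta integral. For $0<\beta<1$, the Caputo
derivative $\partial_t^\beta u$ is the derivative of
$k_{1-\beta}*(u-u(0))$. It equals $k_{1-\beta}*u'$ when $u=u(0)+1*u'$ with
$u'$ locally integrable. Its Laplace transform, when that exists, is
$\lambda^\beta\tilde u(\lambda)-\lambda^{\beta-1}u(0)$, which is the
definition used in \cite{BMN}. The fractional Cauchy problem is
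\begin{equation}\label{frac}
\partial_t^\beta u(t)=Lu(t);\qquad u(0)=f .
\end{equation}
A solution is a continuous function $u:[0,\infty)\to\BB$ with $u(0)=f$ and
$u(t)\in D(L)$ for $t>0$, such that $Lu$ is locally integrable on
$[0,\infty)$ and $k_{1-\beta}*(u-f)=1*Lu$. No growth condition is imposed.
Convolving with $k_\beta$ and differentiating shows that every solution
satisfies
\begin{equation}\label{volterra}
u=f+k_\beta*Lu\qquad\text{almost everywhere.}
\end{equation}

Let $D_s$ be the stable subordinator with
$\EE[e^{-\lambda D_s}]=e^{-s\lambda^\beta}$, and let
$E_t=\inf\{s>0:D_s>t\}$ be its inverse. By scaling, $E_t$ has the law of
$(t/D_1)^\beta$. The subordination theorem of Baeumer and Meerschaert
\cite{BM} and Bajlekova \cite{Baj} says that $\EE[T(E_t)f]$ solves
\eqref{frac}. The proof in \cite{BMN} combines this theorem with that of
Allouba and Zheng. A second proof there, for L\'evy processes, compares
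Fourier--Laplace transforms and again relies on \cite{BM}. Orsingher and
Beghin \cite{OB} had earlier found the equation of order $1/2$ for iterated
Brownian motion on the line.

\begin{remark}
Later work has gone toward greater generality. Keyantuo and Lizama \cite{KL}
connected \eqref{frac} with $\beta=1/n$ to a first order problem for $L^n$ in
Banach spaces. Li, Chen and Li \cite{LCL} recovered their result within the
theory of fractional resolvent families. These two papers are the closest to
this one in their conclusions. The subordination theorem also has newer
proofs. Chen \cite{Chen} treats general subordinators, starting from an
identity for their distribution functions that is proved by Laplace
transforms. Bender, Bormann and Butko \cite{BBB} treat general memory kernels
by the Hille--Phillips functional calculus. None of these results is used
below.
\end{remark}

\section{Main results}

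The first theorem contains \cite[Theorem 3.1]{BMN}, together with uniqueness
for the fractional problem.

\begin{theorem}\label{main}
Let $L$ generate a strongly continuous semigroup $T(s)$ on a Banach space,
and let $f\in D(L)$. Set $u(0)=f$ and
\begin{equation}\label{solution}
u(t)=\frac{2}{\sqrt{4\pi t}}\int_0^\infty
T(s)f\,\exp\Big(-\frac{s^2}{4t}\Big)\,ds,\qquad t>0 .
\end{equation}
Then $u$ solves \eqref{higher}, and $u$ is the unique solution of
\eqref{frac} with $\beta=1/2$.
\end{theorem}

\begin{proof}
Substituting $s=2y\sqrt t$ gives $u(t)=S(t)f$, where
\[
S(t)g=\frac{2}{\sqrt\pi}\int_0^\infty e^{-y^2}\,T(2y\sqrt t)g\,dy,
\qquad t\ge0,\ g\in\BB .
\]
For bounded $t$ we have $\|T(2y\sqrt t)\|\le Ce^{cy}$, so dominated
convergence and Fubini's theorem apply throughout. Thus $S(t)$ is locally
bounded and strongly continuous, $S(0)=I$, and $Lu(t)=S(t)Lf$.
Differentiating under the integral sign,
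\begin{equation}\label{key}
u'(t)=\frac{1}{\sqrt{\pi t}}\int_0^\infty 2y\,e^{-y^2}\,
T(2y\sqrt t)Lf\,dy,\qquad t>0 .
\end{equation}
In particular, $u'$ is continuous on $(0,\infty)$ and integrable near $0$.

\emph{The higher order equation.} For $g\in D(L)$ and $t>0$ we have
$\frac{d}{dy}T(2y\sqrt t)g=2\sqrt t\,LT(2y\sqrt t)g$, and integration by
parts gives
\[
LS(t)g=\frac{1}{\sqrt{\pi t}}\left(\int_0^\infty 2y\,e^{-y^2}\,
T(2y\sqrt t)g\,dy-g\right).
\]
The right side is continuous in $g\in\BB$. Since $L$ is closed and densely
defined, $S(t)g\in D(L)$ and the identity holds for all $g\in\BB$. With
$g=Lf$ it reads $L^2u(t)=u'(t)-Lf/\sqrt{\pi t}$, which is \eqref{higher}.

\emph{The fractional equation.} Insert \eqref{key} into the Caputo
derivative and put $r=t\cos^2\theta$, so that
$dr/\sqrt{r(t-r)}=-2\,d\theta$. Then pass to the Cartesian coordinates
$(a,b)=(y\cos\theta,y\sin\theta)$:
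\begin{align*}
\partial_t^{1/2}u(t)=\int_0^t\frac{u'(r)\,dr}{\sqrt{\pi(t-r)}}
&=\frac4\pi\int_0^{\pi/2}\!\!\int_0^\infty e^{-y^2}\,
T(2\sqrt t\,y\cos\theta)Lf\;y\,dy\,d\theta\\
&=\frac4\pi\int_0^\infty\!\!\int_0^\infty e^{-a^2-b^2}\,
T(2a\sqrt t)Lf\;db\,da\\
&=S(t)Lf=Lu(t).
\end{align*}

\emph{Uniqueness.} Write $k=k_{1/2}$. For every $g\in D(L)$ we have just
shown that $S(\cdot)g$ is a solution, so \eqref{volterra} and continuity give
\begin{equation}\label{resolvent}
S(t)g-g=\int_0^t k(t-\sigma)S(\sigma)Lg\,d\sigma,\qquad t\ge0 .
\end{equation}
The difference $w$ of two solutions satisfies $w=k*Lw$ almost everywhere. In
\eqref{resolvent}, take $g=w(r)$, replace $t$ by $t-r$, and integrate over
$0<r<t$. This yields
\[
S*w-1*w=(k*S)*Lw=S*(k*Lw)=S*w .
\]
Hence $1*w=0$, and so $w=0$.
\end{proof}

\begin{remark}
Each device in this proof is old. The integration by parts is a shortened
form of the one in \cite{AZ}, and closedness of $L$ replaces the exchange of
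$L^2$ with the integral. The change of coordinates is the Box--Muller
identity \cite{Box}: a Rayleigh variable times the cosine of an independent
uniform angle is Gaussian. That identity is combined with a fractional
integral of order $1/2$, for a different purpose, in \cite{MPS}. The
uniqueness argument is the standard one for Volterra equations that have a
resolvent; see Pr\"uss \cite[Section 1]{Pruss}. What we add is the
observation that both equations can be read off from \eqref{key} in this way,
so that Theorem \ref{main} needs nothing else.
\end{remark}

The probabilistic form of the theorem, \cite[Corollary 3.4]{BMN}, follows at
once. It rests on L\'evy's classical observation that the two clocks have the
same law at each fixed time.

\begin{corollary}
Let $X$ be a Markov process whose semigroup $T(s)f(x)=\EE_x[f(X_s)]$ is
strongly continuous on $L^1(\rd)$. Let $Y_t$ be a Brownian motion with
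variance $2t$ and $E_t$ the inverse $1/2$-stable subordinator, both
independent of $X$. Then $X(|Y_t|)$ and $X(E_t)$ have the same
one-dimensional distributions. For $f\in D(L)$, the function
$\EE_x[f(X(|Y_t|))]=\EE_x[f(X(E_t))]$ solves both \eqref{higher} and
\eqref{frac} with $\beta=1/2$.
\end{corollary}

\begin{proof}
The weight in \eqref{solution} is the density of $|Y_t|$. The density of
$D_1$ is $(4\pi r^3)^{-1/2}e^{-1/(4r)}$, and the substitution $r=t/s^2$
shows that $(t/D_1)^{1/2}$, and hence $E_t$, has the same density as $|Y_t|$.
Condition on the clock and apply Theorem \ref{main}.
\end{proof}

For L\'evy semigroups the higher order problem also determines its solution,
so that the two problems are equivalent \cite[Theorem 3.6]{BMN}. We keep the
Fourier transform in space used there, but need no transform in time.

\begin{theorem}\label{levy}
Let $X$ be a L\'evy process started at zero, and let $L$ be the generator of
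$T(s)g(x)=\EE[g(x+X_s)]$ on $L^1(\rd)$. For $f\in D(L)$, the function
\eqref{solution} is the unique solution of \eqref{higher}, as well as of
\eqref{frac} with $\beta=1/2$.
\end{theorem}

\begin{proof}
Only uniqueness for \eqref{higher} remains to be shown. Write
$\EE[e^{i\xi\cdot X_s}]=e^{s\psi(\xi)}$ and fix $\xi\in\rd$. The bounded
linear functional $\ell(g)=\int e^{-i\xi\cdot x}g(x)\,dx$ satisfies
$\ell(T(s)g)=e^{s\psi(\xi)}\ell(g)$, so $\ell(Lg)=\psi(\xi)\ell(g)$ on
$D(L)$. If $w$ is the difference of two solutions, then $z(t)=\ell(w(t))$
satisfies $z'=\psi(\xi)^2z$ for $t>0$ and $z(0+)=0$. Hence $z=0$. Since $\xi$
was arbitrary, $w=0$.
\end{proof}

The method also gives the results of \cite{BMN} for other orders
(Theorems 3.3 and 3.9 and Remark 3.11 there). The polar coordinates are
replaced by an identity in law from the well-known calculus of beta and
Mittag-Leffler variables (see, e.g., \cite[Section 2]{GH}), which we verify
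by moments. The hypothesis $f\in D(L^{n-1})$ below is needed for the terms of
\eqref{nth} to be defined in $\BB$.

\begin{theorem}\label{general}
Let $L$ generate a strongly continuous semigroup $T(s)$, let $0<\beta<1$, and
let $f\in D(L)$. Then $u(t)=\EE[T(E_t)f]$ is the unique solution of
\eqref{frac}. If $\beta=1/n$ for an integer $n\ge2$ and $f\in D(L^{n-1})$,
then $u$ also solves
\begin{equation}\label{nth}
u'(t)=\sum_{j=1}^{n-1}\frac{t^{j/n-1}}{\Gamma(j/n)}L^jf+L^nu(t);
\qquad u(0)=f .
\end{equation}
In the setting of Theorem \ref{levy}, it is the only solution of \eqref{nth}.
\end{theorem}

\begin{proof}
Put $M=D_1^{-\beta}$ and now let $S(t)g=\EE[T(t^\beta M)g]$, so that
$u(t)=S(t)f$. For $p>0$,
\[
\Gamma(\beta p)\,\EE[M^p]
=\int_0^\infty\lambda^{\beta p-1}e^{-\lambda^\beta}\,d\lambda
=\frac{\Gamma(p)}{\beta},
\quad\text{so}\quad
\EE[M^p]=\frac{\Gamma(1+p)}{\Gamma(1+\beta p)} .
\]
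Thus $\EE[e^{cM}]<\infty$ for all $c$. This provides the domination needed
below, and shows that the law of $M$ is determined by its moments. In place
of \eqref{key} we have
\begin{equation}\label{key2}
u'(t)=\beta t^{\beta-1}\,\EE[M\,T(t^\beta M)Lf] .
\end{equation}
Substituting $r=t\rho$ in the Caputo derivative gives
$\partial_t^\beta u(t)=\int T(t^\beta z)Lf\,\mu(dz)$, where $\mu$ is the
positive measure defined by
\[
\int\phi\,d\mu=\frac{\beta}{\Gamma(1-\beta)}\int_0^1
(1-\rho)^{-\beta}\rho^{\beta-1}\,\EE[M\phi(\rho^\beta M)]\,d\rho .
\]
For $p=0,1,2,\dots$, the $p$th moment of $\mu$ is
\[
\frac{\beta\,\Gamma(\beta+\beta p)}{\Gamma(1+\beta p)}\cdot
\frac{\Gamma(2+p)}{\Gamma(1+\beta+\beta p)}
=\frac{\Gamma(1+p)}{\Gamma(1+\beta p)} .
\]
So $\mu$ is the law of $M$, and $\partial_t^\beta u(t)=S(t)Lf=Lu(t)$.
Equation \eqref{resolvent} and uniqueness follow as before, with
$k=k_\beta$.

Let $\beta=1/n$. If $f\in D(L^n)$, then $n$ applications of
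\eqref{resolvent} give
\[
u=\sum_{j=0}^{n-1}k_{1+j/n}\,L^jf+1*L^nu ,
\]
whose derivative is \eqref{nth}. If only $f\in D(L^{n-1})$, apply this to
$f_h=h^{-1}\int_0^hT(s)f\,ds\in D(L^n)$, with solution $u_h$. As
$h\downarrow0$ we have $L^jf_h\to L^jf$ for $0\le j\le n-1$. Hence, for
$t>0$, $L^{n-1}u_h(t)\to L^{n-1}u(t)$, and $u_h'(t)\to u'(t)$ by
\eqref{key2}. The equation shows that $L^nu_h(t)$ converges as well, and
closedness of $L$ gives \eqref{nth} for $u$. The last assertion is proved as
in Theorem \ref{levy}, with $\psi(\xi)^n$ in place of $\psi(\xi)^2$.
\end{proof}

Uniqueness for the higher order problem cannot be added to
Theorem \ref{main} in general. The example at the end of \cite{BMN} shows
this: for the shift semigroup on $L^1(0,\infty)$, the operator $L^2$ is the
second derivative with no boundary condition, and adding a heat kernel with
its pole at $x=-1$ to a solution of \eqref{higher} produces another solution.

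\end{document}
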